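\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\widetilde}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sa}{{\mathrm{sa}}}

\begin{document}

\title{Order isomorphisms on function spaces without linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Li proved that a linear order isomorphism between unital subspaces of $C(X)$ and $C(Y)$ with enough bump functions is a weighted composition operator. We dispense with both linearity and bump functions. Let $A$ and $B$ be any unital, point separating spaces of continuous functions on compact Hausdorff spaces. Every order isomorphism between $A$ and $B$, or between their cones, induces a homeomorphism of the Shilov boundaries. It also gives rise to a linear weighted composition operator from $\ol A$ onto $\ol B$, with which it agrees up to a translation on the essential set. In particular, order isomorphic complete order unit spaces are linearly order isomorphic. Without assuming an order unit, we determine exactly which uniformly complete directed Archimedean spaces admit only affine order isomorphisms. Among $C^*$-algebras, unital or not, these are the algebras with no nonzero commutative ideal.
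\end{abstract}

\maketitle

\section{Introduction}

How much of a space of functions can be recovered from its order? Kaplansky \cite{K} showed that the ordered set $C(X)$ determines the compact Hausdorff space $X$, and Cabello S\'anchez \cite{CS} described the order isomorphisms between such spaces. Leung and Li \cite[Theorem 1]{LL} considered subspaces of $C(X)$ and $C(Y)$ that contain the constants and precisely separate points from closed sets. They proved that a \emph{linear} order isomorphism between two of them has the form $Tf=T1\cdot f\circ h^{-1}$ for a homeomorphism $h$. Leung and Tang \cite{LT} later obtained a homeomorphism from a nonlinear order isomorphism. Their sets of functions must be articulated, compatible and directed, which calls for bump functions and for a way of gluing functions together.

A second line of work asks when an order isomorphism is automatically affine. In finite dimensions this is settled by the work of Alexandrov \cite{Al} and of Artstein-Avidan and Slomka \cite{AS}. In infinite dimensions, Noll and Sch\"affer \cite{NS} and Lemmens, van Gaans and van Imhoff \cite{LGI} gave sufficient conditions, which require the cone to have many extreme rays; see also \cite{IR}. The general characterization problem is put forward in \cite{LGI}. Positively homogeneous order isomorphisms were treated by Sch\"affer \cite{S} for order unit spaces, and by Hatori and Oi \cite{HO} for nonunital $C^*$-algebras. Moln\'ar \cite{Mol} proved automatic affinity for $B(H)$, $\dim H\geq2$. Mori \cite{M} extended this to von Neumann algebras with no commutative summand and raised the question for $C^*$-algebras. El Khatiri \cite{EK} recently proved it for maps defined on the whole self-adjoint part of a unital $C^*$-algebra whose regular monotone completion has no commutative summand.

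Theorem \ref{main} in \S\ref{compact} improves the theorem of Leung and Li in a way that bears on both lines of work. The spaces need only contain the constants and separate points. The map need not be linear or continuous, and its domain may be any upper set, such as the positive cone. We obtain a homeomorphism of the Shilov boundaries and a \emph{linear} weighted composition operator between the closures of the spaces. Up to a translation, this operator represents the given map on the essential set. The main idea is to average the map along the constant functions and then differentiate the average. Monotonicity alone makes both steps legitimate.

In \S\ref{general} we drop compactness, that is, the order unit. Theorem \ref{affine} solves the characterization problem for all uniformly complete directed Archimedean spaces. In \S\ref{refine} we describe the order isomorphisms between closed function spaces, which shows that the essential set in Theorem \ref{main} cannot be enlarged. We also give an exact criterion for automatic affinity on arbitrary $C^*$-algebras and their cones.

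We recall an announcement by C.~Walsh of a necessary and sufficient condition, in terms of the dual cone, for all order isomorphisms between complete order unit spaces to be affine (see \cite{W} for a related lecture). We have not been able to consult its statement or proof, and we claim no priority for the order unit case of Theorem \ref{affine}.

Ordered vector spaces are real throughout. A nonempty subset $\Om$ of such a space $V$ is an \emph{upper set} if $\Om+V_+\subseteq\Om$. An \emph{order isomorphism} is a bijection $T$ such that $f\leq g$ if and only if $Tf\leq Tg$. It is \emph{affine} if it is the restriction of an affine map between the ambient spaces. If $T$ is an order isomorphism between upper sets of $V$ and $W$ and $a$ is in its domain, then
\[ T_af=T(a+f)-Ta \]
defines an order isomorphism $T_a:V_+\to W_+$.

\section{Order isomorphisms of function systems on compact Hausdorff spaces}\label{compact}

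Let $X$ be a nonempty compact Hausdorff space. A \emph{function system} on $X$ is a vector subspace $A$ of $C(X)$ that contains the constants and separates points. Its uniform closure is denoted by $\ol A$, and real numbers are identified with constant functions. A \emph{boundary} for $A$ is a closed set on which every $f\in A$ attains its minimum. We call $A$ \emph{reduced} if $X$ is its only boundary.

Being reduced is merely a normalization. Every function system has a smallest boundary, the Shilov boundary \cite[\S6]{P}, and restriction to it is a linear isometric order isomorphism onto a reduced system. A system that separates points from closed sets, as in \cite{LL}, is already reduced: if $f(x)=1$ and $f$ vanishes on $F$, then $-f$ does not attain its minimum on $F$.

The \emph{essential set} $E(A)$ is the closure of the union of the supports of the signed Radon measures that annihilate $A$. The notion is borrowed from the theory of uniform algebras \cite{Be}. A function $v\in C(X)$ vanishes on $E(A)$ exactly when $v\mu=0$ for each annihilating measure $\mu$. Hence, by the Hahn-Banach theorem,
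\begin{equation}\label{ess}
v=0\text{ on }E(A)\quad\Longleftrightarrow\quad v\,C(X)\subseteq\ol A.
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $A$ and $B$ be reduced function systems on $X$ and $Y$ respectively, and let $T:\Om\to\Sig$ be an order isomorphism between upper sets $\Om\subseteq A$ and $\Sig\subseteq B$. Then there are a homeomorphism $h:X\to Y$ and functions $b,w\in\ol B$, with $w$ strictly positive, such that the following hold.
\begin{enumerate}
\item[(a)] If $f,g\in\Om$ and $U\subseteq X$ is open, then $f\leq g$ on $U$ if and only if $Tf\leq Tg$ on $h(U)$.
\item[(b)] The map $f\mapsto w\cdot f\circ h^{-1}$ is a linear order isomorphism from $\ol A$ onto $\ol B$, and $h(E(A))=E(B)$.
\item[(c)] For every $f\in\Om$, $Tf=b+w\cdot f\circ h^{-1}$ on $E(B)$.
\end{enumerate}
\end{thm}

The proof runs from Lemma \ref{peak} to Proposition \ref{linear}. We first construct $h$, and then $w$ and $b$. The first lemma is our substitute for bump functions.

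\begin{lem}\label{peak}
Let $f_1,f_2,g,e\in A$ and let $U$ be a nonempty open subset of $\{f_1<g\}\cap\{f_2<g\}$. There exists $m\in A$ such that $m\geq f_1,f_2$, $m\not\geq g$ and $\{m\leq e\}\subseteq U$. The same holds in $B$.
\end{lem}

\begin{proof}
Choose $c\in\R$ and a nonempty open set $U'\subseteq U$ on which $f_1,f_2<c<g$. As $X\setminus U'$ is not a boundary, some $p\in A$ has minimum $0$ and is strictly positive on $X\setminus U'$. For large $N$, the function $m=c+Np$ strictly exceeds $f_1$, $f_2$ and $e$ on the compact set $X\setminus U'$. On $U'$ we have $m\geq c>f_1,f_2$. Any zero of $p$ lies in $U'$, and there $m=c<g$.
\end{proof}

\begin{prop}\label{disjoint}
Let $f,g,f',g'\in\Om$. Then $\{f<g\}$ and $\{f'<g'\}$ are disjoint if and only if $\{Tf<Tg\}$ and $\{Tf'<Tg'\}$ are disjoint.
\end{prop}

\begin{proof}
Suppose first that $g=g'$. By Lemma \ref{peak}, $\{f<g\}$ and $\{f'<g\}$ are disjoint if and only if every common upper bound of $f$ and $f'$ in $A$ dominates $g$. These upper bounds all lie in $\Om$. The same applies in $B$, so the condition is preserved by $T$ and $T^{-1}$.

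In the general case, assume that $\{f<g\}$ and $\{f'<g'\}$ are disjoint while $D=\{Tf<Tg\}\cap\{Tf'<Tg'\}$ is nonempty. Fix $e\in\Om$ with $e\geq g,g'$. Applying Lemma \ref{peak} in $B$ and then in $A$, we find $m,n\in\Om$ with
\begin{align*}
m&\geq f, & m&\not\geq g, & \{Tm<Te\}&\subseteq D,\\
n&\geq m, & n&\not\geq g, & \{n<e\}&\subseteq\{m<g\}\subseteq\{f<g\}.
\end{align*}
The set $\{Tn<Te\}$ is nonempty because $n\not\geq e$. It is contained in $\{Tm<Te\}$, and hence in $\{Tf'<Tg'\}$. So two more applications of the lemma give $m',n'\in\Om$ with
\begin{align*}
m'&\geq f', & m'&\not\geq g', & \{Tm'<Te\}&\subseteq\{Tn<Te\},\\
n'&\geq m', & n'&\not\geq g', & \{n'<e\}&\subseteq\{m'<g'\}\subseteq\{f'<g'\}.
\end{align*}
Now $\{n<e\}$ and $\{n'<e\}$ are disjoint. By the first paragraph, so are $\{Tn<Te\}$ and $\{Tn'<Te\}$. This contradicts
\[ \emptyset\neq\{Tn'<Te\}\subseteq\{Tm'<Te\}\subseteq\{Tn<Te\}. \]
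For the converse, replace $T$ by $T^{-1}$.
\end{proof}

As in \cite{LL,LT}, points are now located by a finite intersection argument. Consider the closed set
\[ R=\{(x,y)\in X\times Y:(f-g)(x)\cdot(Tf-Tg)(y)\geq0\text{ for all }f,g\in\Om\}. \]

\begin{prop}\label{graph}
$R$ is the graph of a homeomorphism $h:X\to Y$.
\end{prop}

\begin{proof}
Fix $x\in X$. The section $R_x=\{y:(x,y)\in R\}$ is the intersection of the closed sets $\{Tf\leq Tg\}$, taken over all $f,g\in\Om$ with $f(x)<g(x)$. Let $(f_i,g_i)$, $1\leq i\leq k$, be finitely many such pairs. Lemma \ref{peak} gives $m\geq f_1$ with
\[ \emptyset\neq\{m<g_1\}\subseteq\bigcap_{i=1}^k\{f_i<g_i\}. \]
Thus $\{m<g_1\}$ misses each $\{g_i<f_i\}$. By Proposition \ref{disjoint}, the nonempty set $\{Tm<Tg_1\}$ lies in each $\{Tf_i\leq Tg_i\}$. By compactness, $R_x\neq\emptyset$.

Suppose that $R_x$ contains distinct points $y$ and $y'$, and choose $p\in B$ with $p(y)>0>p(y')$. Fix $g_0\in\Sig$ and let $O=\{g\in B:\min(g-g_0)>0\}$. This is a convex, norm open subset of $B$ contained in $\Sig$. Put $\psi(g)=T^{-1}g(x)$ for $g\in O$. If $g,g'\in O$ and $g-g'$ is strictly positive at $y$ and strictly negative at $y'$, the definition of $R$ forces $\psi(g)=\psi(g')$. Given $g_1\in O$, take $\ep>0$ with $g_1+\ep p\in O$. Then $\psi(g')=\psi(g_1+\ep p)$ for all $g'$ close to $g_1$. So $\psi$ is locally constant, and therefore constant on $O$. However, for every large constant $t$ we have $T(t)\in O$ and $\psi(T(t))=t$. Hence $R_x$ is a singleton.

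The definition of $R$ is symmetric in $T$ and $T^{-1}$, so $R$ is the graph of a bijection. A bijection between compact Hausdorff spaces with closed graph is a homeomorphism.
\end{proof}

For the rest of the proof we identify $Y$ with $X$ by means of $h$. Call a map $G$ from a subset of $C(X)$ into $C(X)$ \emph{pointwise monotone} if, for all $f,g$ in its domain and all $x\in X$,
\[ f(x)<g(x)\quad\Longrightarrow\quad Gf(x)\leq Gg(x). \]
By the definition of $R$, the maps $T$ and $T^{-1}$ are pointwise monotone. Hence so are $T_a$ and $T_a^{-1}$ for each $a\in\Om$.

\begin{prop}\label{local}
Statement {\rm (a)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Suppose that $f\leq g$ on $U$ and that $U'=U\cap\{Tg<Tf\}$ is nonempty. Let $e=f+1$. By Lemma \ref{peak}, there is $m\geq f$ with $m\not\geq e$ and $\{m\leq e\}\subseteq U'$. Then $\{m<e\}$ misses $\{g<f\}$, so $\{Tm<Te\}$ misses $\{Tg<Tf\}$. On the other hand, pointwise monotonicity of $T^{-1}$ gives
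\[ \emptyset\neq\{Tm<Te\}\subseteq\{m\leq e\}\subseteq\{Tg<Tf\}. \]
This contradiction proves one implication. The other is the same statement for $T^{-1}$.
\end{proof}

In the next two lemmas, $A$ is any function system on $X$, reduced or not. Let $\cD$ be the space of $C^\infty$ functions on $\R$ with compact support in $(0,\infty)$. For a pointwise monotone map $G:A_+\to C(X)$, define
\[ \vp_x(t)=G(t)(x)\quad(t\geq0),\qquad G[\theta](x)=\int_0^\infty\theta(t)\vp_x(t)\,dt\quad(\theta\in\cD). \]
Each $\vp_x$ is nondecreasing. Comparing $f\in A_+$ with constants slightly above and below $f(x)$, we see that
\begin{equation}\label{super}
Gf(x)=\vp_x(f(x))\quad\text{if $f(x)>0$ and $\vp_x$ is continuous at $f(x)$.}
\end{equation}

\begin{lem}\label{smooth}
Let $F$ be a closed subspace of $C(X)$ and let $G:A_+\to F$ be pointwise monotone. Then $G[\theta^{(n)}]\cdot f^n\in F$ for all $\theta\in\cD$, $f\in A$ and $n\geq1$.
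\end{lem}

\begin{proof}
Let $\theta$ be supported in $[c,d]$, where $0<c<d$. For real $s$ with $|s|\,\|f\|<c$, set
\[ I_s(x)=\int_c^d\theta(t)\,G(t+sf)(x)\,dt. \]
The map $H(t)=G(t+sf)$ from $[c,d]$ into $F$ is nondecreasing. If $c=t_0<\dots<t_k=d$ is the partition into equal parts, then at every point of $X$,
\[ \Bigl|I_s-\sum_{j=1}^k\Bigl(\int_{t_{j-1}}^{t_j}\theta\Bigr)H(t_j)\Bigr|\leq\|\theta\|_\infty\frac{d-c}{k}\sum_{j=1}^k\bigl(H(t_j)-H(t_{j-1})\bigr). \]
The last sum equals $H(d)-H(c)$, so the right side tends to $0$ uniformly as $k\to\infty$. Thus $I_s\in F$.

A monotone function has only countably many discontinuities. By (\ref{super}) and a change of variable,
\[ I_s(x)=\int_c^d\theta(t)\vp_x(t+sf(x))\,dt=\int_0^{c+d}\theta(t-sf(x))\vp_x(t)\,dt. \]
For $0\leq t\leq c+d$, the number $\vp_x(t)$ lies between $G(0)(x)$ and $G(c+d)(x)$, and so is bounded uniformly in $x$ and $t$. Taylor's formula for $\theta$ and its derivatives now shows that $s\mapsto I_s$ is infinitely differentiable in the supremum norm. Its $n$th derivative at $0$ is $(-f)^nG[\theta^{(n)}]$. All its derivatives take values in $F$, because $F$ is a closed subspace.
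\end{proof}

Let $Z(A)=\{z\in C(X):z\ol A\subseteq\ol A\}$. This is a closed unital subalgebra of $C(X)$, and it is contained in $\ol A$.

\begin{lem}\label{rigid}
Let $G:A_+\to\ol A$ be pointwise monotone and let $x\in E(A)$. There are $\al,\beta\in\R$ such that $Gf(x)=\al f(x)+\beta$ for all $f\in A_+$ with $f(x)>0$.
\end{lem}

\begin{proof}
Let $\theta\in\cD$ and $v=G[\theta'']$. By Lemma \ref{smooth}, $vf^2\in\ol A$ for all $f\in A$. In particular, $v$ is continuous. By polarization, $vfg\in\ol A$ for all $f,g\in A$, which means that $vA\subseteq Z(A)$.

Suppose that $x_1\neq x_2$ and $v(x_1)\neq0$. Choose $f\in A$ with $f(x_1)=1$ and $f(x_2)=0$. Then $vf\in Z(A)$ separates $x_1$ and $x_2$. Therefore any two distinct points that $Z(A)$ does not separate are both zeros of $v$, and every function in $vC(X)$ takes equal values at them. By the Stone-Weierstrass theorem, $vC(X)\subseteq Z(A)\subseteq\ol A$. So $v(x)=0$ by (\ref{ess}).

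As $\theta$ was arbitrary, the second distributional derivative of $\vp_x$ vanishes on $(0,\infty)$. Hence $\vp_x(t)=\al t+\beta$ for almost all $t>0$, and by monotonicity for all $t>0$. Now apply (\ref{super}).
\end{proof}

\begin{prop}\label{linear}
There are $b,w\in\ol B$, with $w$ strictly positive, for which statements {\rm (b)} and {\rm (c)} of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
Fix $a\in\Om$ and let $G=T_a:A_+\to B_+$. Choose a constant $N>1$ with $N\geq G^{-1}(G(1)+1)$. Then $\vp_x(N)-\vp_x(1)\geq1$ for all $x$. Take $\theta\in\cD$ and $\delta>0$ such that $\theta\geq0$, $\int\theta=1$ and $\theta\geq\delta$ on $[1,N]$. Set $w=-G[\theta']$. Integration by parts gives
\begin{equation}\label{weight}
w(x)=\int\theta\,d\vp_x\geq\delta\qquad(x\in X).
\end{equation}
By Lemma \ref{smooth} with $n=1$, we have $w\in\ol B$ and $w\ol A\subseteq\ol B$. The same construction for $G^{-1}$ yields a strictly positive $w'\in\ol A$ with $w'\ol B\subseteq\ol A$. Thus $ww'$ is a strictly positive element of $Z(B)$. Its reciprocal is a uniform limit of polynomials in $ww'$, so it also belongs to $Z(B)$. Therefore
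\[ \ol B=ww'\ol B\subseteq w\ol A\subseteq\ol B. \]
In particular, a measure $\mu$ annihilates $B$ if and only if $w\mu$ annihilates $A$, and so $E(A)=E(B)$. This proves (b). Write $E$ for the common essential set.

Let $x\in E$. Lemma \ref{rigid}, applied to $f\mapsto Gf/w$, gives $\al$ and $\beta$ such that $Gf(x)=\al f(x)+\beta$ whenever $f(x)>0$. Here $\al=w(x)$ by (\ref{weight}), and $\beta\geq0$ because $G$ takes values in $B_+$. Likewise, there is $\beta'\geq0$ such that $G^{-1}g(x)=w'(x)g(x)+\beta'$ whenever $g(x)>0$. For all $t>0$,
\[ t=G^{-1}(G(t))(x)=w'(x)\bigl(w(x)t+\beta\bigr)+\beta'. \]
Hence $\beta=0$. If $f\in A_+$ and $f(x)=0$, then $0\leq Gf(x)\leq G(t)(x)=w(x)t$ for all $t>0$. Consequently $Gf=wf$ on $E$ for every $f\in A_+$.

Write $w_a$ for the function $w$ just constructed, and let $b_a=Ta-w_aa\in\ol B$. We have shown that $Tf=b_a+w_af$ on $E$ for all $f\geq a$. Given $a,a'\in\Om$, both formulas apply to all large constants, so $w_a=w_{a'}$ and $b_a=b_{a'}$ on $E$. Thus any one pair $(b_a,w_a)$ satisfies (c) for all $f\in\Om$.
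\end{proof}

This completes the proof of Theorem \ref{main}.

\bigskip

\noindent{\bf Remark.} Suppose that $T:A\to B$ is linear. Near $x$ we have $f(x)-\ep\leq f\leq f(x)+\ep$, so (a) places $Tf(h(x))$ between the numbers $(f(x)\pm\ep)T1(h(x))$. Hence $Tf=T1\cdot f\circ h^{-1}$ on all of $Y$. Thus Theorem \ref{main} contains \cite[Theorem 1]{LL}.

\bigskip

By Kadison's representation theorem \cite[Chapter II, \S1]{A}, every Archimedean order unit space is isometrically and linearly order isomorphic to a function system on its state space. Passing to Shilov boundaries, we obtain the following from Theorem \ref{main}(b).

\begin{cor}\label{ous}
Let $V$ and $W$ be complete Archimedean order unit spaces. If some upper set of $V$ is order isomorphic to some upper set of $W$, then $V$ and $W$ are linearly order isomorphic.
\end{cor}

The order units are needed here. The spaces $\ell^2$ and $\ell^1$ are not linearly order isomorphic, but $(s_n)\mapsto(s_n|s_n|)$ is an order isomorphism between them.

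\bigskip

\noindent{\bf Example.} Let $S\subseteq[0,1]$ be a Borel set such that $S$ and its complement both meet every nondegenerate subinterval in a set of positive measure. Let $A$ consist of all $f\in C[0,1]$ whose mean values over $S$ and over its complement are equal. Then $A$ is the kernel of a nonatomic measure $\mu$ whose positive and negative parts have full support.

The space $A$ satisfies the hypotheses of \cite[Theorem 1]{LL}. Indeed, let $U$ be an open neighborhood of $x$. There are continuous functions $k_\pm\geq0$, supported in a closed interval $J\subseteq U\setminus\{x\}$, with $\mu(k_\pm)=\pm1$. Let $g$ be a continuous function with $0\leq g\leq1$, $g(x)=1$ and sufficiently small support in $U\setminus J$. Then one of the functions $g+|\mu(g)|k_\pm$ belongs to $A$. It has values in $[0,1]$, equals $1$ at $x$, and vanishes off $U$.

Since $E(A)=[0,1]$, every order isomorphism from $A$ onto a reduced function system is a translate of a weighted composition operator. So on this hyperplane of $C[0,1]$, linearity follows from $T0=0$. This cannot be deduced from the criterion of \cite{LGI}: each nonzero $f\in A_+$ dominates two disjoint nonzero elements of $A_+$, so $A_+$ has no extreme rays.

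\section{Order isomorphisms on spaces without an order unit}\label{general}

Function spaces on noncompact sets often have no order unit. We treat them within the class of ordered vector spaces $V$ that are \emph{directed} ($V=V_+-V_+$) and \emph{Archimedean} ($nf\leq g$ for all $n\in\N$ implies $f\leq0$). For $0\neq u\in V_+$, let $V_u$ be the space of all $f\in V$ for which
\[ \|f\|_u=\inf\{\lambda>0:-\lambda u\leq f\leq\lambda u\}<\infty. \]
We say that $V$ is \emph{uniformly complete} if each $(V_u,\|\cdot\|_u)$ is complete. This holds in any ordered Banach space with closed cone and norm bounded order intervals.

We use two standard facts. First, a directed Archimedean space $V$ is an ordered subspace of a Dedekind complete vector lattice $V^\delta$ in which
\begin{equation}\label{dense}
z=\inf\{f\in V:f\geq z\}=\sup\{f\in V:f\leq z\}\qquad(z\in V^\delta);
\end{equation}
see \cite[Chapter 2]{KG}. The vector sublattice $V^\rho$ generated by $V$ is the \emph{Riesz completion} of $V$. By (\ref{dense}), if two elements have an infimum in $V$, then it is also their infimum in $V^\delta$. Second, an Archimedean vector lattice with order unit $u$ can be identified with a dense vector sublattice of some $C(K)$, with $K$ compact Hausdorff, so that $u=1$; see \cite[\S45]{LZ}.

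Apply the second fact to the vector sublattice $L_u$ of $V^\delta$ generated by $V_u$, and call the resulting compact space $X_u$. Since $V_u$ generates $L_u$, it separates the points of $X_u$. So $V_u$ is a function system on $X_u$, not necessarily reduced, whose supremum norm is $\|\cdot\|_u$. The lattices $L_u$ increase with $u$, and their union is $V^\rho$ when $V\neq\{0\}$.

\begin{thm}\label{affine}
Let $V$ be a uniformly complete directed Archimedean ordered vector space. The following are equivalent.
\begin{enumerate}
\item[(a)] Every order isomorphism from an upper set of $V$ onto an upper set of a directed Archimedean space is affine.
\item[(b)] Every order isomorphism of $V$ onto itself is affine.
\item[(c)] Every order isomorphism of $V_+$ onto itself is affine.
\item[(d)] There is no nonzero $z\in V_+$ such that $\{f,z\}$ has an infimum in $V$ for every $f\in V_+$.
\item[(e)] $V$ contains no nonzero ideal of the vector lattice $V^\rho$.
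\end{enumerate}
\end{thm}

An order isomorphism between cones need not carry the cone of $V_u$ onto a cone with an order unit, so Theorem \ref{main} does not apply directly. Instead we apply Lemma \ref{rigid} to an auxiliary map that leaves the cone of each $V_u$ invariant. In the next three results, $V$ and $W$ are directed Archimedean spaces and $T:V_+\to W_+$ is an order isomorphism. For $f,g$ in $V$ or in $W$, let $[f<g]$ be the band generated by $(g-f)^+$ in $V^\delta$ or $W^\delta$ respectively.

\begin{prop}\label{bands}
Let $f,g,f',g'\in V_+$. Then $[f<g]\cap[f'<g']=\{0\}$ if and only if $[Tf<Tg]\cap[Tf'<Tg']=\{0\}$.
\end{prop}

\begin{proof}
We verify the three properties on which the proof of Proposition \ref{disjoint} rests. They hold equally in $W$.

(i) $[f<g]\neq\{0\}$ if and only if $f\not\geq g$, and $m\geq f$ implies $[m<g]\subseteq[f<g]$. This is clear.

(ii) $[f<g]\cap[f'<g]=\{0\}$ if and only if every common upper bound of $f$ and $f'$ in $V$ dominates $g$. Indeed, $(g-f)^+\wedge(g-f')^+=(g-(f\vee f'))^+$. So by (\ref{dense}) both conditions say that $g\leq f\vee f'$.

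(iii) If $U\subseteq[f<g]$ is a nonzero band and $e\in V$, there is $m\in V$ with $m\geq f$, $m\not\geq g$ and $[m<e]\subseteq U$. To see this, let $P$ be the band projection onto $U$ and put $z=f+(I-P)(e-f)^+$. Then $P(g-z)^+=P(g-f)^+\neq0$, so $z\not\geq g$. By (\ref{dense}), some $m\in V$ satisfies $m\geq z$ and $m\not\geq g$. Moreover, $(I-P)(e-m)^+\leq(I-P)(e-z)^+=0$.

The proof of Proposition \ref{disjoint} now applies word for word, with bands in place of open sets and $\{0\}$ in place of the empty set.
\end{proof}

Call $f,g\in V_+$ \emph{commensurable} if $f\leq Ng$ and $g\leq Nf$ for some $N>0$. For all $f,g\in V_+$, define
\[ M(f,g)=T^{-1}\Bigl(\frac{Tf+Tg}{2}\Bigr). \]
Since $Tf,Tg\leq T(f+g)$, we have $0\leq M(f,g)\leq f+g$.

\begin{prop}\label{mean}
Suppose that $V$ is uniformly complete. If $f_0,g_0\in V_+$ are commensurable, then the ideal of $V^\rho$ generated by $d=M(f_0,g_0)-\frac12(f_0+g_0)$ is contained in $V$.
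\end{prop}

\begin{proof}
We may assume that $f_0\neq0$. For $f,f',g\in V_+$, the band
\[ [TM(f',g)<TM(f,g)]=[Tf'<Tf] \]
meets $[Tf<Tf']$ only in $0$. By Proposition \ref{bands},
\begin{equation}\label{sign}
(f'-f)^+\wedge\bigl(M(f,g)-M(f',g)\bigr)^+=0.
\end{equation}
Fix $u\geq f_0+g_0$. For $g\in(V_u)_+$, the map $M(\cdot,g)$ takes $(V_u)_+$ into $V_u$. Read in $C(X_u)$, equation (\ref{sign}) says that this map is pointwise monotone.

Let $x\in E(V_u)$ and put $m(s,t)=M(su,tu)(x)$ for $s,t>0$. As $M$ is symmetric, Lemma \ref{rigid} applies in each variable. It shows that $m$ is affine in each variable, and that
\[ M(f,g)(x)=M(f(x)u,g)(x)=m(f(x),g(x)) \]
whenever $f,g\in(V_u)_+$ and $f(x),g(x)>0$. Being symmetric and separately affine, $m$ has the form $m(s,t)=c_0+c_1(s+t)+c_2st$. Since $m(t,t)=t$, it follows that $m(s,t)=(s+t)/2$. Thus $d(x)=0$ if $f_0(x),g_0(x)>0$. Otherwise $f_0(x)=g_0(x)=0$ by commensurability, and again $d(x)=0$ because $0\leq M(f_0,g_0)\leq f_0+g_0$. So $d$ vanishes on $E(V_u)$ for every $u\geq f_0+g_0$.

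Now let $z\in V^\rho$ satisfy $|z|\leq\lambda|d|$ for some $\lambda>0$. Choose $u\geq f_0+g_0$ so large that $z\in L_u$. Then $z$ is a continuous function on $X_u$ that vanishes on $E(V_u)$. By uniform completeness, $V_u$ is closed in $C(X_u)$. Hence $z\in V_u$ by (\ref{ess}).
\end{proof}

The passage to the limit in the next proof is like the one in \cite[Theorem 2.3]{HO}.

\begin{lem}\label{jensen}
If $T(\frac{f+g}{2})=\frac{Tf+Tg}{2}$ for all commensurable $f,g\in V_+$, then $T$ is the restriction of a linear map.
\end{lem}

\begin{proof}
Let $f,u\in V_+$. Any two of the vectors $f+tu$, $t>0$, are commensurable, so $t\mapsto T(f+tu)$ preserves midpoints on $(0,\infty)$. Hence there are $b\in W$ and $v\in W_+$ with $T(f+tu)=b+tv$ for all dyadic rationals $t>0$. For these $t$ we have $Tf\leq b+tv$. As $W$ is Archimedean, $Tf\leq b$, and in particular $b\in W_+$. Also $T^{-1}b\leq f+tu$ for these $t$, so $T^{-1}b\leq f$. Thus $b=Tf$.

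Given arbitrary $f,g\in V_+$, let $u=f+g$. For $t>0$, the vectors $f+tu$ and $g+tu$ are commensurable, so
\[ 2T\Bigl(\frac{f+g}{2}+tu\Bigr)=T(f+tu)+T(g+tu). \]
For dyadic $t$, both sides are affine functions of $t$. Comparing their constant terms gives $2T(\frac{f+g}{2})=Tf+Tg$. As $T0=0$, the map $T$ is additive, and hence homogeneous for positive rationals. Monotonicity and the Archimedean property give homogeneity for positive reals. So $T$ extends linearly to $V=V_+-V_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Clearly (a) implies (b) and (c). For $0\neq z\in V_+$, define maps on $V^\rho$ by
\[ Sf=f+\bigl((f\wedge z)\vee(-z)\bigr),\qquad S'f=f-\bigl((\tfrac12f\wedge z)\vee(-z)\bigr). \]
For real numbers $f$ and $z\geq0$, these formulas give mutually inverse increasing functions of $f$. Computing pointwise in the spaces $C(X_u)$, we see that $S$ and $S'$ are mutually inverse order preserving maps on $V^\rho$. Since $S0=0$, $Sz=2z$ and $S(2z)=3z$, the map $S$ is not affine on $V_+$.

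If (d) fails and $z$ is a witness, then $S$ and $S'$ leave $V_+$ invariant, so (c) fails. If (e) fails, take a nonzero $z\geq0$ in an ideal of $V^\rho$ contained in $V$. Then $S$ and $S'$ leave $V$ invariant, so (b) fails. Also $f\wedge z\in V$ for all $f\in V_+$, so (d) fails. Thus (c) $\Rightarrow$ (d) $\Rightarrow$ (e) and (b) $\Rightarrow$ (e).

Finally, assume (e), and let $T$ be an order isomorphism as in (a), with domain $\Om$. For $a\in\Om$, apply Proposition \ref{mean} to $T_a$. By (e), the vector $d$ there is always $0$, so $T_a$ extends to a linear map by Lemma \ref{jensen}. Thus $T$ agrees with an affine map on each set $a+V_+$, $a\in\Om$. Any two of these sets contain a third, whose affine hull is $V$. Hence all these affine maps coincide, and (a) follows.
\end{proof}

\noindent{\bf Example.} Let $1\leq p<\infty$ and $V=\{f\in L^p[-1,1]:\int_{-1}^0f=\int_0^1f\}$. For every $\ep>0$, each $g\in L^p$ dominates an element of $V$ that equals $g$ outside $(-\ep,\ep)$. So $V$ is directed, and the infimum in $V$ of two elements, if it exists, is their pointwise minimum. Given $0\neq z\in V_+$, choose $f\in V_+$ that equals $z$ on $[-1,0]$ but not on $[0,1]$. Then $\int_0^1f\wedge z<\int_0^1z$, so $f\wedge z\notin V$. Thus (d) holds. Every order isomorphism of $V$ or of $V_+$ onto itself is therefore affine, in contrast with the situation for $L^p$.

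\section{Refinements}\label{refine}

For closed function systems, Theorem \ref{main} has a converse. It reduces the description of their order isomorphisms to the case of $C(X)$, for which see \cite{CS}.

\begin{thm}\label{extension}
Let $A$ and $B$ be closed reduced function systems on $X$ and $Y$. A map $T:A\to B$ is an order isomorphism if and only if it is the restriction of an order isomorphism $\ti T:C(X)\to C(Y)$ with the following property. There are a homeomorphism $h:X\to Y$ and $b,w\in B$, with $w$ strictly positive, such that $B=\{w\cdot f\circ h^{-1}:f\in A\}$ and
\[ \ti Tf=b+w\cdot f\circ h^{-1}\quad\text{on $E(B)$, for all $f\in C(X)$.} \]
\end{thm}

\begin{proof}
Suppose that $\ti T$ is as stated. For each $f\in C(X)$, the function $\ti Tf-b-w\cdot f\circ h^{-1}$ belongs to $B$ by (\ref{ess}). Hence $\ti Tf\in B$ if and only if $f\in A$, and $T$ is an order isomorphism.

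Conversely, take $h$, $b$ and $w$ from Theorem \ref{main}, identify $Y$ with $X$, and write $E=E(A)=E(B)$. Let $f\in C(X)$. On $E$, put $\ti Tf=b+wf$. If $x\notin E$, multiply $f$ by a continuous function that is $1$ near $x$ and $0$ on $E$. By (\ref{ess}), this gives $g\in A$ with $g=f$ near $x$. Put $\ti Tf(x)=Tg(x)$. By Theorem \ref{main}(a), this value is the same for all $g\in A$ that agree with $f$ near $x$, and $\ti Tf=Tg$ near $x$. In particular, $\ti Tf$ is continuous off $E$.

Parts (a) and (c) of Theorem \ref{main} show that $\ti T$ extends $T$, and that $f\leq f'$ on an open set implies $\ti Tf\leq\ti Tf'$ on that set. If $x\in E$ and $\ep>0$, it follows that
\[ T(f(x)-\ep)\leq\ti Tf\leq T(f(x)+\ep)\quad\text{near }x. \]
The two bounds are continuous and differ by $2\ep w(x)$ at $x$. So $\ti Tf$ is continuous at $x$ as well. The same construction for $T^{-1}$, using the formula $(g-b)/w$ on $E$, gives an order preserving inverse for $\ti T$.
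\end{proof}

\noindent{\bf Remark.} Let $A$ be closed and reduced, and let $x\notin E(A)$. Choose $0\leq v\in C(X)$ with $v(x)=1$ and $v=0$ on $E(A)$. By Theorem \ref{extension}, $Tf=f+vf^3$ is an order isomorphism of $A$ onto itself, and $f\mapsto Tf(x)$ is not affine. So for closed systems the set $E(B)$ in Theorem \ref{main}(c) is the largest possible.

\bigskip

We close with $C^*$-algebras. Part (a) below should be compared with the result of \cite{EK} quoted in the introduction. Here the algebras need not be unital, the domain may be any upper set, and the condition is also shown to be necessary.

\begin{thm}\label{cstar}
Let $\cA$ and $\cB$ be $C^*$-algebras.
\begin{enumerate}
\item[(a)] If $\cA$ has no nonzero commutative closed two-sided ideal, then every order isomorphism from an upper set of $\cA_\sa$ onto an upper set of $\cB_\sa$ is affine. If $\cA$ has such an ideal, then both $\cA_\sa$ and $\cA_+$ admit nonaffine order isomorphisms onto themselves.
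\item[(b)] If $\cA$ and $\cB$ are unital and some upper set of $\cA_\sa$ is order isomorphic to some upper set of $\cB_\sa$, then $\cA$ and $\cB$ are Jordan $*$-isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The self-adjoint part of a $C^*$-algebra is directed, Archimedean and uniformly complete. It therefore suffices to show that condition (d) of Theorem \ref{affine} fails for $V=\cA_\sa$ exactly when $\cA$ has a nonzero commutative closed ideal.

Let $J\cong C_0(K)$ be such an ideal. Each $a\in\cA$ acts on $J$ as multiplication by some $\hat a\in C_b(K)$. The map $a\mapsto(\hat a,a+J)$ is an injective $*$-homomorphism into $C_b(K)\oplus\cA/J$, so it preserves order in both directions. Let $0\neq z\in J_+$ and $f\in\cA_+$. Comparing the two coordinates shows that $\min(\hat f,z)\in J$ is the infimum of $f$ and $z$ in $V$. So (d) fails.

Conversely, suppose that $z$ witnesses the failure of (d). Let $f\in\cA_+$, let $c$ be the infimum of $f$ and $z$, and put $p=f-c$ and $q=z-c$. The common upper bounds of $-p$ and $-q$ are precisely the elements of $\cA_+$. For a pure state $\omega$, define a sublinear functional on $V\times V$ by
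\[ N(a,a')=\inf\{\omega(k):k\in V,\ k\geq a,a'\}. \]
Then $N(-p,-q)=0$. By the Hahn-Banach theorem, there are linear functionals $\omega_1,\omega_2$ on $V$ with $\omega_1(a)+\omega_2(a')\leq N(a,a')$ for all $a,a'$, and with $\omega_1(p)+\omega_2(q)=0$. Both are positive, since $N(a,a')\leq0$ when $a,a'\leq0$. Their sum is $\omega$, since $N(a,a)=\omega(a)$. By purity, $\omega_1=\lambda\omega$ and $\omega_2=(1-\lambda)\omega$ for some $\lambda\in[0,1]$. Hence $\omega(p)=0$ or $\omega(q)=0$.

Let $\pi$ be an irreducible representation on a Hilbert space $H$. Its vector states are pure, so $H=\ker\pi(p)\cup\ker\pi(q)$. Thus $\pi(p)=0$ or $\pi(q)=0$. We conclude that for every $f\in\cA_+$, either $\pi(f)\leq\pi(z)$ or $\pi(z)\leq\pi(f)$.

Suppose that $\dim H\geq2$ and $\pi(z)\neq0$. Choose orthonormal vectors $\xi,\eta$ with $\langle\pi(z)\xi,\xi\rangle>0$. Kadison's transitivity theorem gives $a\in\cA$ with $\pi(a)\xi=0$ and $\|\pi(a)\eta\|^2>\|z\|$. Then $f=a^*a$ satisfies neither inequality, a contradiction. Hence $z$ belongs to the intersection $J$ of the kernels of all irreducible representations of dimension at least $2$ (with $J=\cA$ if there are none). Every irreducible representation annihilates the commutators of elements of $J$. So $J$ is a nonzero commutative closed ideal.

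(b) By Corollary \ref{ous}, there is a linear order isomorphism $S:\cA_\sa\to\cB_\sa$. The element $s=S1$ is an order unit, so it is positive and invertible. Then $a\mapsto s^{-1/2}(Sa)s^{-1/2}$ is a unital linear order isomorphism. By Kadison's theorem \cite[Corollary 5]{Ka}, any such map extends to a Jordan $*$-isomorphism.
\end{proof}

\end{document}
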